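\documentclass[11pt]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rul}{Rule}
\newtheorem{definition}{Definition}

\begin{document}

\title{A Short Proof of the Linear Problem Kernel\\ for Planar {\sc Dominating Set}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Alber, Fellows, and Niedermeier showed that a planar graph which their two
reduction rules leave unchanged has at most $335\gamma$ vertices, where
$\gamma$ is its domination number. We give a short, self-contained proof of
this theorem, with the constant $300$ and using only the second rule. Region
decompositions and the case analysis of regions are replaced by one statement
about dominating sets in arbitrary planar graphs. It follows from Euler's
formula, and we apply it twice.
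\end{abstract}

\section{Introduction}

{\bf Motivation.}
The linear problem kernel for {\sc Dominating Set} on planar graphs, due to
Alber, Fellows, and Niedermeier~\cite{AFN}, started a long line of work on
data reduction in sparse graphs~\cite{GN,BFLPST,FLST}. Its reduction rules
take a few lines to state. The proof that they leave a small graph, however,
is a lengthy study of how closed subsets of the plane can touch and cross.
Our aim is a proof that is about as easy to check as the rules themselves.

\medskip
\noindent
{\bf Problem definition and status.}
Let $G=(V,E)$ be a finite simple graph. We write $N(v)$ for the set of
neighbors of~$v$, and put $N[v]=N(v)\cup\{v\}$ and
$N[D]=\bigcup_{v\in D}N[v]$. A set~$D$ {\em dominates\/} every subset
of~$N[D]$, and it is a {\em dominating set\/} if $N[D]=V$. The least size of a
dominating set is denoted by~$\gamma(G)$. {\sc Dominating Set} asks whether
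$\gamma(G)\le k$, and is NP-complete even for planar graphs~\cite{GJ}. A
{\em linear problem kernel\/} is a polynomial time reduction of $(G,k)$ to an
equivalent instance of size~$O(k)$. The main theorem of~\cite{AFN} provides
one: a planar graph that is reduced with respect to two local rules has at
most $335\,\gamma(G)$ vertices.

\medskip
\noindent
{\bf Results.}
We prove the bound $300\,\gamma(G)$ for the same graphs. The rules of~\cite{AFN}
control the set $N_3(v,w)$ of those vertices whose whole ball of radius two is
dominated by $v$ and~$w$. We show that, given any dominating set~$D$ of any
planar graph, $O(|D|)$ such sets and the closed neighborhoods of $O(|D|)$
vertices {\em outside\/}~$D$ cover all of $V\setminus D$. A first application
of this fact enlarges $D$ to a set~$X$ in which nearly every other vertex has
two neighbors. A second application, now to~$X$, counts the vertices with two
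neighbors in~$X$. The first step costs a factor~$10$ and the second a
factor~$30$.

\medskip
\noindent
{\bf Relation to previous work.}
The proof in~\cite{AFN} builds a maximal decomposition into non-crossing
regions, counts the regions by way of thin multigraphs, analyzes three types
of simple regions, bounds the number of vertices missed by all regions, and
identifies a worst-case region. Garnero, Sau, and Thilikos~\cite{GST}, in
adapting this method, supply further topological arguments needed for
counting the regions. Our proof has no notion of crossing, no maximality
argument, and no worst-case configuration.

With additional rules, the kernel size was lowered to $67k$ by Chen, Fernau,
Kanj, and Xia~\cite{CFKX} and, with computer assistance, to $43k$ by
Halseth~\cite{Hal}. Both keep the region method, and we do not compete with
their constants. Van Bevern et al.~\cite{BHKNW} and, more simply,
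Hagerup~\cite{Hag} compute linear kernels in linear time, using different
reductions. Linear kernels are also known for larger graph classes; see Alon
and Gutner~\cite{AG} as well as~\cite{BFLPST,FLST}. To our knowledge, neither
the linear time results nor the more general ones give the bound
$335\,\gamma(G)$ for the original rules.

Several of our ingredients are known. The pruned dual graph in the proof of
Proposition~\ref{prop:cover}, with its $2k-4$ branching faces and $3k-6$
paths, is the Voronoi diagram of a planar graph as constructed by Marx and
Pilipczuk~\cite{MP}. We prove the little that we need about it. Its paths take
over the role of the regions. Wawrzyniak~\cite{Waw} recently used a
triangulation, colored by the stars of a dominating set, to analyze a
distributed algorithm. Counting edges of bipartite planar graphs is a standard
tool in kernelization, see~\cite{WYGC}. From the analysis of regions
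in~\cite{AFN} we keep two observations: a vertex dominating $N_3(v,w)$ gives
the other members of this set a second neighbor, and it leaves room for only
three common neighbors of $v$ and~$w$ in the set. What we add is the covering
statement and the idea of applying it twice, which removes the need to look
inside a region.

\medskip
\noindent
{\bf Structure of the paper.}
Section~\ref{sec:rules} recalls the rules and extracts the one property of
reduced graphs that we use. Section~\ref{sec:kernel} proves the theorem.
Section~\ref{sec:concl} notes how to lower the constant to~$220$.

\section{The Reduction Rules}
\label{sec:rules}

The definitions and rules in this section are those of~\cite{AFN}.

\subsection{Neighborhoods of Vertices and of Pairs}

For distinct vertices $v,w$, let $N[v,w]=N[v]\cup N[w]$ and
$N(v,w)=N[v,w]\setminus\{v,w\}$.\footnote{The preprint~\cite{AFN} writes
$N(v)\cup N(w)$, leaving the exclusion of $v$ and~$w$ implicit when they are
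adjacent. The exclusion is necessary. Add $m\ge3$ vertices of degree two to the
dodecahedron, all adjacent to the ends of one edge $\{v,w\}$. The only nonempty
$N_3$-set is then $N_3(v,w)$, and $v$ dominates it. If $v$ counted as a member
of $N_2(v,w)$, neither rule would apply, however large $m$ is.}
This set is split into three parts:
\begin{align*}
N_1(v,w)&=\{u\in N(v,w) : N(u)\not\subseteq N[v,w]\},\\
N_2(v,w)&=\{u\in N(v,w)\setminus N_1(v,w) : N(u)\cap N_1(v,w)\ne\emptyset\},\\
N_3(v,w)&=N(v,w)\setminus\bigl(N_1(v,w)\cup N_2(v,w)\bigr).
\end{align*}
Unwinding the definitions, we have for every $u\notin\{v,w\}$ that
\begin{equation}
\label{eq:ball}
u\in N_3(v,w)\quad\Longleftrightarrow\quad
N[y]\subseteq N[v,w]\ \text{ for all } y\in N[u].
\end{equation}
The sets $N_1(v)$, $N_2(v)$, $N_3(v)$ are defined in the same way from $N(v)$
and~$N[v]$. We state the first rule for completeness only.

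\begin{rul}
\label{rule1}
If $N_3(v)\ne\emptyset$, delete $N_2(v)\cup N_3(v)$ and attach a new vertex of
degree one to~$v$.
\end{rul}

\begin{rul}
\label{rule2}
Let $v\ne w$ and write $N_i$ for $N_i(v,w)$. If $N_3$ is nonempty and no single
vertex of $N_2\cup N_3$ dominates it, proceed as follows.
\begin{itemize}
\item If each of $v,w$ dominates $N_3$, delete
$N_3\cup(N_2\cap N(v)\cap N(w))$ and add two new vertices, each with
neighborhood $\{v,w\}$.
\item If exactly one of them does, say $v$, delete $N_3\cup(N_2\cap N(v))$ and
attach a new vertex of degree one to~$v$.
\item If neither does, delete $N_3\cup N_2$ and attach a new vertex of degree
one to each of $v$ and~$w$.
\end{itemize}
\end{rul}

The following lemma from~\cite{AFN} plays no part in the size bound. It is
what turns the bound into a problem kernel, so we include a proof.

\begin{lemma}
\label{lem:safe}
Rule~\ref{rule2} preserves planarity and the domination number.
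\end{lemma}
\begin{proof}
Let the rule delete the set~$R$ from~$G$ and add the set~$A$, giving~$G'$. New
vertices of degree one do not affect planarity, and new vertices of degree two
can be drawn along a deleted path $v,u,w$ with $u\in N_3$.

Call $D\subseteq V\setminus R$ {\em normal\/} if $D\cap\{v,w\}$ dominates $N_3$
in~$G$. In all three cases this holds exactly when $D\cap\{v,w\}$ dominates $A$
in~$G'$, and it implies that $D$ dominates $R$ in~$G$. As $G-R=G'-A$, a normal
set dominates $G$ if and only if it dominates~$G'$. So it suffices to find a
normal minimum dominating set in each graph.

Let $D$ be a minimum dominating set of~$G$ and let
$M=\{v,w\}\cup N_2\cup N_3$. Then $N[M]=N[v,w]$ and $N[N_3]\subseteq M$. If
$|D\cap M|\ge2$, replace $D\cap M$ by $\{v,w\}$. Otherwise $D\cap M$ is a single
vertex dominating~$N_3$. By the hypothesis of the rule it is $v$ or~$w$, and $D$
is normal. In~$G'$ argue in the same way, with $A$ for $N_3$ and
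$\{v,w\}\cup A$ for~$M$. The only new possibility is that the single vertex
lies in~$A$. Then $A$ consists of one vertex of degree one, which we exchange
for its neighbor.
\end{proof}

\subsection{Reduced Graphs}

\begin{definition}
A graph is {\em reduced\/} if neither rule changes it. It is {\em weakly
reduced\/} if no application of Rule~\ref{rule2} lowers its number of vertices.
\end{definition}

Reduced graphs are clearly weakly reduced. Rule~\ref{rule2} deletes all of
$N_3(v,w)$ and adds at most two vertices, so in a weakly reduced graph its
hypothesis fails whenever $|N_3(v,w)|\ge3$. This proves the next lemma.

\begin{lemma}
\label{lem:reduced}
If $G$ is weakly reduced and $|N_3(v,w)|\ge3$, then $N_3(v,w)\subseteq N[d]$
for some vertex $d\notin\{v,w\}$.
\end{lemma}

\section{The Linear Problem Kernel for Planar Graphs}
\label{sec:kernel}

\begin{theorem}
\label{thm}
Every weakly reduced planar graph $G=(V,E)$, and hence every planar graph that
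is reduced with respect to Rules~\ref{rule1} and~\ref{rule2}, satisfies
$|V|\le300\,\gamma(G)$. Consequently, {\sc Dominating Set} on planar graphs has
a linear problem kernel.
\end{theorem}

We first prove the covering statement and then give its two applications.
Planarity enters through the following textbook facts
(see~\cite[Chapter~4]{Die}).
\begin{enumerate}
\item[(P1)] A planar graph with $n\ge3$ vertices is a spanning subgraph of a
plane triangulation, which has $3n-6$ edges and $2n-4$ faces.
\item[(P2)] The dual of a connected plane graph stays connected when the duals
of the edges of a forest are removed, because minimal cuts of the dual
correspond to cycles.
\item[(P3)] A bipartite planar graph has at most twice as many edges as
vertices, and $K_{3,3}$ is not planar.
\end{enumerate}

\subsection{Covering a Planar Graph}

In this subsection $G$ need not be reduced. Neighborhoods always refer to~$G$.

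\begin{proposition}
\label{prop:cover}
Let $D$ be a dominating set of a planar graph $G=(V,E)$ with $|D|\ge2$. There
are a set $Z\subseteq V\setminus D$ and a set~$P$ of two-element subsets of~$D$
with
\[
|D|+|Z|+|P|\le10\,(|D|-1)
\]
such that for every vertex $u\notin D\cup N[Z]$ some $\{v,w\}\in P$ satisfies
\[
u\in N_3(v,w)\qquad\text{and}\qquad N(u)\cap D\subseteq\{v,w\}.
\]
\end{proposition}
\begin{proof}
Let $n=|V|$ and $k=|D|$. If $k=2$, then $Z=\emptyset$ and $P=\{D\}$ will do,
by~\eqref{eq:ball}. So let $k\ge3$.

For each vertex outside~$D$ choose one edge of~$G$ joining it to~$D$. These
$n-k$ {\em star edges\/} form $k$ disjoint stars with centers in~$D$. The
{\em color\/} of a vertex is the center of its star. Thus every vertex of
color~$v$ lies in~$N[v]$. The colors of an edge or a face are those of its
vertices.

Extend $G$ to a plane triangulation~$T$. Let $K$ be the dual of~$T$ without the
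duals of the star edges. Its nodes are the faces of~$T$ and have degree at most
three. By (P2) it is connected, and by (P1)
\[
|E(K)|-|V(K)|=(3n-6)-(n-k)-(2n-4)=k-2.
\]
Delete nodes of degree one from~$K$, one at a time, for as long as possible.
The remaining graph~$K_0$ is connected and still has $k-2>0$ more edges than
nodes. Hence its degrees are two and three, and the set~$B$ of its nodes of
degree three has size~$2k-4$. So $K_0$ is a subdivision of a cubic multigraph
with $3k-6$ edges, and $K_0-B$ consists of at most $3k-6$ paths. The deleted
nodes form trees hanging from these paths; none hangs from a node of~$B$, which
has kept all three of its edges. Therefore $K-B$ has at most $3k-6$ components,
each being a path with its hanging trees.

We claim that {\em the faces in one component of $K-B$ have at most two colors
altogether.} When a face is deleted, two of its sides are star edges or sides
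of faces deleted earlier. A triangle with two monochromatic sides is
monochromatic, so by induction every deleted face is monochromatic. As adjacent
faces share vertices, a hanging tree has a single color, and this color occurs
on the face from which it hangs. Next, a face of $K_0-B$ has one side that does
not correspond to an edge of~$K_0$. This is a star edge or a side of a deleted
face, so it is monochromatic. The face thus has at most two colors, and each of
its other two sides carries all of them. Consecutive faces on a path of $K_0-B$
therefore have the same colors, and the claim follows.

For each component of $K-B$, put into~$P$ a pair of vertices of~$D$ that
includes its colors. Let $Z$ consist of the vertices outside~$D$ that lie on a
face in~$B$. Then
\[
|D|+|Z|+|P|\le k+3(2k-4)+(3k-6)\le10(k-1).
\]

Finally, let $u\notin D\cup N[Z]$, and consider any $y\in N[u]\setminus D$.
Since $y\notin Z$, no face around~$y$ is in~$B$. Since only one edge at~$y$ is a
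star edge, the faces around~$y$ all lie in one component of $K-B$. They include
a face around~$u$, so this component is the same for all such~$y$, among which
is $u$ itself. Let $\{v,w\}$ be its pair. For every $y\in N[u]\setminus D$, all
vertices of~$N[y]$ then have color $v$ or~$w$, and so $N[y]\subseteq N[v,w]$.
A vertex of~$D$ is its own color, so the case $y=u$ gives
$N(u)\cap D\subseteq\{v,w\}$. Hence $N[y]\subseteq N[v,w]$ holds for
$y\in N[u]\cap D$ as well, and $u\in N_3(v,w)$ by~\eqref{eq:ball}.
\end{proof}

\subsection{Covers and the Size of Reduced Planar Graphs}

From now on, $G=(V,E)$ is planar and weakly reduced. The first application of
Proposition~\ref{prop:cover} gives nearly every vertex a second neighbor in a
small set.

\begin{proposition}
\label{prop:double}
Let $D$ be a dominating set of~$G$ with $|D|\ge2$. There are vertex sets
$X\supseteq D$ and~$S$ with $|X|+|S|/2\le10(|D|-1)$ such that every vertex
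outside $X\cup S$ has at least two neighbors in~$X$.
\end{proposition}
\begin{proof}
Take $Z$ and $P$ from Proposition~\ref{prop:cover}, and start with $X=D\cup Z$
and $S=\emptyset$. For each $\{v,w\}\in P$, add $N_3(v,w)$ to~$S$ if it has at
most two elements. Otherwise add the vertex~$d$ of Lemma~\ref{lem:reduced}
to~$X$. Then $|X|+|S|/2\le|D|+|Z|+|P|\le10(|D|-1)$.

Let $u\notin X\cup S$. If $u$ has a neighbor in~$Z$, then it has another one
in~$D$. If not, then $u\in N_3(v,w)$ for some $\{v,w\}\in P$. As $u\notin S$,
a vertex $d\notin\{v,w\}$ was added for this pair, and $u$ is adjacent both
to~$d$ and to one of $v,w$.
\end{proof}

The second application counts the vertices that have two such neighbors.

\begin{proposition}
\label{prop:count}
Let $X$ be a dominating set of~$G$ with $|X|\ge2$. At most $30|X|$ vertices
belong to~$X$ or have at least two neighbors in~$X$.
\end{proposition}
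\begin{proof}
Apply Proposition~\ref{prop:cover} to~$X$, obtaining $Z$ and~$P$. Consider the
vertices outside $X\cup Z$ that have at least two neighbors in~$X$.

Suppose that $t$ of them have a neighbor in~$Z$. Each of these has at least
three neighbors in $X\cup Z$. By (P3) we get $3t\le2(t+|X|+|Z|)$, that is,
$t\le2(|X|+|Z|)$.

Each of the others lies in $N_3(v,w)\cap N(v)\cap N(w)$ for some
$\{v,w\}\in P$. This set has at most three elements. Indeed, if it had four,
then three of them would differ from the vertex~$d$ of Lemma~\ref{lem:reduced}
and would form a $K_{3,3}$ with $v$, $w$, and~$d$.

Together with $X\cup Z$, we have counted at most $3(|X|+|Z|+|P|)\le30|X|$
vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
We may assume that $|V|>\gamma(G)$. Choose a dominating set~$D$ of size
$\gamma(G)+1\ge2$, and take $X$ and~$S$ from Proposition~\ref{prop:double}.
By Proposition~\ref{prop:count},
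\[
|V|\le30|X|+|S|\le30\cdot10\,(|D|-1)=300\,\gamma(G).
\]
For the problem kernel, take a planar instance with $n$ vertices and
parameter~$k$, and apply Rule~\ref{rule2} as long as some application lowers
the number of vertices. There are at most $n$ such steps, each found in
polynomial time by trying all pairs. The result is weakly reduced. By
Lemma~\ref{lem:safe} it is planar and has the same domination number. So either
it has at most $300k$ vertices, or the answer is ``no.''
\end{proof}

\section{Concluding Remarks}
\label{sec:concl}

The size bound uses the reduction rules only through Lemma~\ref{lem:reduced}.
It therefore holds for any collection of rules that enforces the conclusion of
that lemma, and Rule~\ref{rule1} is not needed for it.

One more observation lowers the constant to~$220$. In the proof of
Proposition~\ref{prop:count} we have $|Z|\le6|X|$ and $|P|\le3|X|$. Moreover,
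$Z$ is covered by at most $2|X|$ triangles of~$T$, so it induces at most
$2|X|$ components in~$T$. Contracting these components before applying (P3)
gives $t\le2(|X|+2|X|)$. The total becomes $(1+6+6+9)|X|=22|X|$, and hence
$|V|\le220\,\gamma(G)$. We do not know the best constant for the two original
rules. It would also be interesting to see whether the smaller kernels
of~\cite{CFKX,Hal} admit an equally short analysis.

\end{document}
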